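\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Existence of a fixed point free lift of a surface homeomorphism:\\
a short proof of Jaulent's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jaulent proved that a surface homeomorphism isotopic to the identity has a closed set
$X$ of fixed points outside which it admits a fixed point free lift commuting with the
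deck transformations. This lift is compatible with the isotopy and with every closed
subset of $X$. The result makes Le Calvez's transverse foliations available in the
presence of fixed points. We give a short proof of the full statement. The set $X$ is
built by a countable induction, and the passage to the limit is reduced to
Janiszewski's lemma.

\medskip\noindent\textbf{Keywords:}
surface homeomorphism, unlinked set, transverse foliation, Janiszewski's lemma
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous donnons une preuve courte du théorème de Jaulent qui permet d'appliquer la théorie
des feuilletages transverses de Le Calvez en présence de points fixes. L'ensemble des
singularités est construit par récurrence, et le passage à la limite se ramène au lemme
de Janiszewski.

\medskip\noindent\textbf{Mots-clés :}
homéomorphisme de surface, ensemble non enlacé, feuilletage transverse, lemme de Janiszewski
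\end{abstract}
\end{otherlanguage}

\bigskip

Let $M$ be a connected surface, Hausdorff, second countable and without boundary. For a
closed set $Y\subset M$, we write $N_Y=M\setminus Y$ and we let
$\pi_Y:\wh N_Y\to N_Y$ be the universal covering, taken component by component. Our
purpose is to give a short proof of the following theorem.

\begin{Th}[Jaulent {\cite[Théorème 0.1]{J}}]\label{Th:main}
Let $I=(F_t)_{t\in[0,1]}$ be an isotopy from the identity to a homeomorphism $F$ of $M$.
One can find a closed set $X\subset\Fix(F)$ and a lift $\wh F$ of $F|_{N_X}$ to
$\wh N_X$ with the following properties.
\begin{enumerate}
\item The lift $\wh F$ has no fixed point and commutes with the deck transformations.
\item If $\wh\gamma$ is a path in $\wh N_X$ from a point $\wh x$ to $\wh F(\wh x)$,
then $\pi_X\circ\wh\gamma$ is homotopic in $M$, with fixed endpoints, to the trajectory
of $\pi_X(\wh x)$ under $I$.
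\item For each closed set $Y\subset X$, the map $F|_{N_Y}$ has a lift $\wh F_Y$ to
$\wh N_Y$ such that:
\begin{enumerate}
\item $\wh F_Y$ commutes with the deck transformations and fixes every point of
$\pi_Y^{-1}(X\setminus Y)$;
\item for $\wh\gamma$ as in assertion 2, every lift of $\pi_X\circ\wh\gamma$ to
$\wh N_Y$ ends at the image of its origin under $\wh F_Y$.
\end{enumerate}
\end{enumerate}
\end{Th}

The natural strategy is to deform the isotopy so that it fixes more and more points.
Adding one point is easy; the difficulty is to pass to the limit. If the isotopies $I_n$
fix finite sets $X_n$ whose union is dense in $X$, the trajectories of a point
$z\notin X$ may come closer and closer to $X$. One has to find a single path in $N_X$
that represents all of them.

We know two earlier solutions. Jaulent \cite{J} applies Zorn's lemma to an ordered set
of lifts. He uses Epstein's theorem on homotopy and isotopy \cite{E}, the Brown--Kister
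theorem \cite{BK} and the structure of commuting elements in surface groups. Discs and
annuli require special treatment, and separate arguments are needed to preserve
assertion 3, both when a point is added and at the limit. Béguin, Crovisier and Le Roux
\cite{BCL} later proved a stronger theorem, which gives an isotopy of the whole of $M$
fixing $X$; we do not recover this. On the way, they construct the limit paths from a
uniqueness property of homotopies, which also rests on the algebra of surface groups.

The proof below uses none of these tools. It treats all topological types of $M$ and of
the components of $N_X$ together, and it does not need $M$ to be orientable. The main
observation is the following. Join $z$ to $X$ by two paths that have no common point in
$X$. The trajectory of $z$ under $I_n$ can be pushed close to the first path and its
image, and also close to the second path and its image. Janiszewski's lemma, applied
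inside a homotopy between these two representatives, gives a third one that stays away
from $X$, \emph{uniformly in $n$}. Assertion 3 then needs no separate work, because all
the lifts $\wh F_Y$ are defined by one family of paths, independent of $Y$.

Several ingredients come from the earlier proofs. Looking for a path compatible with all
the finite stages is the approach of \cite[Lemme 3.3]{J} and \cite[Section 4]{BCL}.
Our Lemma~\ref{Le:fill} is a variant of \cite[Lemme 2.10 and Remarque 3.2]{J}, with the
same mechanism. Proposition~\ref{Prop:add} is classical, and versions of it appear in
both papers. Arcs from $z$ to $X$ and their images are used in a footnote of
\cite[Section 3.1]{J} to show that $F$ preserves the components of $N_X$. We prove
everything we need, apart from the textbook facts quoted in Sections~\ref{sec:prel}
and~\ref{sec:loops}. To our knowledge, the use of Janiszewski's lemma for the limit step
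is new.

Theorem~\ref{Th:main} is designed to be combined with the following result, which plays
no part in its proof. A \emph{Brouwer line} of a homeomorphism of the oriented plane is
a properly embedded oriented line having its image on its right and its preimage on its
left.

\begin{Th}[Le Calvez \cite{LC}]\label{Th:LC}
Let $\Gamma$ be a discrete group acting freely and properly on $\R^2$ by orientation
preserving homeomorphisms. Let $f$ be an orientation preserving homeomorphism of $\R^2$,
without fixed point and commuting with $\Gamma$. Then $\R^2$ carries a
$\Gamma$-invariant oriented topological foliation by Brouwer lines of $f$. Moreover,
each point is joined to its image by a path crossing the leaves transversally from left
to right.
\end{Th}

\begin{Cor}[Jaulent \cite{J}]
In Theorem~\ref{Th:main}, assume that $M$ is oriented. Then $N_X$ carries an oriented
topological foliation such that each $z\in N_X$ is joined to $F(z)$ by a path in $N_X$
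that crosses the leaves transversally from left to right and is homotopic in $M$ to the
trajectory of $z$ under $I$.
\end{Cor}

\begin{proof}
The lift $\wh F$ preserves the orientation and, by construction, each component of
$\wh N_X$. As it has no fixed point, these components are not spheres, so they are
planes. Apply Theorem~\ref{Th:LC} to each of them, project, and use assertion 2.
\end{proof}

We refer to \cite{LCT} for dynamical applications of these foliations.

\bigskip

Section~\ref{sec:prel} contains the notation and some plane topology. In
Section~\ref{sec:pres} we construct $X$, define admissible paths, and deduce
Theorem~\ref{Th:main} from two results:
\begin{enumerate}
\item the uniqueness and the existence of admissible paths
(Propositions~\ref{Prop:unique} and~\ref{Prop:exist}), proved in Section~\ref{sec:adm};
\item the addition of one fixed point to an isotopy (Proposition~\ref{Prop:add}),
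proved in Section~\ref{sec:loops}.
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

\paragraph{Paths.}
We use the same letter for a path and its image. The path $\alpha$ followed by $\beta$
is written $\alpha.\beta$, and $\alpha^-$ is $\alpha$ traversed backwards. Homotopies of
paths always fix the endpoints. For a closed set $Y\subset M$, the notation
$\alpha\sim_Y\beta$ means that $\alpha$ and $\beta$ lie in $N_Y$ and are homotopic in
$N_Y$. It implies $\alpha\sim_{Y'}\beta$ for every closed set $Y'\subset Y$.

\paragraph{Isotopies.}
For a finite set $Z\subset M$, let $G_Z$ be the group of homeomorphisms of $M$ that fix
$Z$ pointwise, with the compact-open topology. Its elements preserve $N_Z$. Let
$J=(g_t)_{t\in[0,1]}$ be a path in $G_Z$ from the identity to $F$. The
\emph{trajectory} of a point $z$ is the path $J(z):t\mapsto g_t(z)$. If $\beta$ is a
path in $N_Z$ from $w$ to $z$, the map $(s,t)\mapsto g_t(\beta(s))$ takes its values in
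$N_Z$ and shows that
\begin{equation}\label{eq:transport}
J(w)\sim_Z\beta.J(z).F(\beta)^-.
\end{equation}

\subsection{Topology of surfaces}

A connected open subset of $M$ remains path connected when finitely many points are
removed. We also use three standard facts; see \cite{AS} for the first two and \cite{N}
for the third.
\begin{itemize}
\item[(T1)] A compact subset of $M$ has arbitrarily small neighbourhoods $S$ that are
compact surfaces with boundary. For such an $S$, the set $M\setminus S$ has finitely
many components.
\item[(T2)] The universal covering of a connected non-compact surface is a plane.
\item[(T3)] If $E$ is a compact connected subset of the sphere, each component of its
complement is simply connected.
\end{itemize}
Finally, we need the simplest form of Janiszewski's lemma. Let $\D$ be the closed unit
disc.

\begin{Lemma}[Janiszewski]\label{Le:Jan}
Let $A$ and $A'$ be disjoint closed subsets of $\D$. If two points $p,q$ are joined by a
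path in $\D\setminus A$ and by a path in $\D\setminus A'$, then they are joined by a
path in $\D\setminus(A\cup A')$.
\end{Lemma}

\begin{proof}
The open sets $\Omega=\D\setminus A$ and $\Omega'=\D\setminus A'$ cover $\D$, and
$H_1(\D)=0$. By the Mayer--Vietoris sequence, the map
$H_0(\Omega\cap\Omega')\to H_0(\Omega)\oplus H_0(\Omega')$ is injective. It sends
$[p]-[q]$ to zero.
\end{proof}

\section{Presentation of the proof}\label{sec:pres}

\subsection{Construction of the set $X$}\label{ssec:X}

The following proposition is proved in Section~\ref{sec:loops}.

\begin{Prop}\label{Prop:add}
Let $Z\subset M$ be finite and let $J$ be a path in $G_Z$ from the identity to $F$. Let
$y\in\Fix(F)\setminus Z$ be such that the loop $J(y)$ is contractible in $N_Z$. Then $J$
is homotopic in $G_Z$ to a path contained in $G_{Z\cup\{y\}}$.
\end{Prop}

Fix a countable basis $(B_n)_{n\geq1}$ of open sets of $M$. We define an increasing
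sequence of finite sets $X_n\subset\Fix(F)$, and paths $I_n$ in $G_{X_n}$ from the
identity to $F$. Start with $X_0=\emptyset$ and $I_0=I$. At step $n\geq1$, proceed as
follows.
\begin{itemize}
\item Suppose that $B_n\setminus X_{n-1}$ contains a fixed point $y$ of $F$ such that
$I_{n-1}(y)$ is contractible in $N_{X_{n-1}}$. Choose such a point, set
$X_n=X_{n-1}\cup\{y\}$, and let $I_n$ be given by Proposition~\ref{Prop:add} applied to
$I_{n-1}$.
\item Otherwise, set $X_n=X_{n-1}$ and $I_n=I_{n-1}$.
\end{itemize}
For $m\leq n$, the paths $I_m$ and $I_n$ are homotopic in $G_{X_m}$. Evaluating the
homotopy at a point $z$ gives
\begin{equation}\label{eq:coherent}
I_m(z)\sim_Z I_n(z)\qquad\text{whenever } m\leq n,\quad Z\subset X_m,\quad z\notin Z.
\end{equation}
From now on, we set
\[
P=\bigcup_{n\geq0}X_n\qquad\text{and}\qquad X=\ol P\subset\Fix(F).
\]

\subsection{Admissible paths}

\begin{Def}
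A path $\alpha$ in $M$ from a point $z$ to $F(z)$ is \emph{admissible} if
$\alpha\sim_Z I_n(z)$ for every finite set $Z\subset P$ disjoint from $\alpha$ and every
$n$ such that $Z\subset X_n$.
\end{Def}

An admissible path is allowed to meet $X$. By \eqref{eq:coherent}, for a given $Z$ it
suffices to check the condition for one $n$ such that $Z\subset X_n$.

\begin{Lemma}\label{Le:basic}
\begin{enumerate}
\item The constant path at a point $p\in P$ is admissible.
\item If $\alpha$ is an admissible path starting at $z$ and $\beta$ is any path ending
at $z$, then $\beta.\alpha.F(\beta)^-$ is admissible.
\item A path $\alpha$ in $N_X$ from $z$ to $F(z)$ is admissible as soon as
$\alpha\sim_{X_n}I_n(z)$ for all large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion holds because $I_n(p)$ is constant for large $n$. The second follows
from \eqref{eq:transport}, since a set $Z$ disjoint from $\beta.\alpha.F(\beta)^-$ is
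disjoint from $\alpha$ and $\beta$. The third holds because a finite subset of $P$ lies
in $X_n$ for large $n$.
\end{proof}

The next two propositions are proved in Section~\ref{sec:adm}.

\begin{Prop}\label{Prop:unique}
Let $Y\subset X$ be closed. Two admissible paths contained in $N_Y$ and having the same
origin are homotopic in $N_Y$.
\end{Prop}

\begin{Prop}\label{Prop:exist}
Every point of $N_X$ is the origin of an admissible path contained in $N_X$.
\end{Prop}

\subsection{Proof of Theorem~\ref{Th:main}}

\paragraph{The lifts.}
Let $Y\subset X$ be closed; note that $F(N_Y)=N_Y$. Every point $z\in N_Y$ is the origin
of an admissible path in $N_Y$. If $z\notin X$, this is Proposition~\ref{Prop:exist}. If
$z\in X$, the component of $N_Y$ containing $z$ is open and meets $X$, so it contains a
path $\beta$ from $z$ to a point of $P$. Then $\beta.F(\beta)^-$ is admissible by
Lemma~\ref{Le:basic}.

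For $\wh z\in\pi_Y^{-1}(z)$, take an admissible path $\alpha$ in $N_Y$ starting at $z$,
lift it to a path $\wh\alpha$ starting at $\wh z$, and let $\wh F_Y(\wh z)$ be the
endpoint of $\wh\alpha$. By Proposition~\ref{Prop:unique}, this point does not depend on
$\alpha$. By construction, $\pi_Y\circ\wh F_Y=F\circ\pi_Y$, and $\wh F_Y$ commutes with
the deck transformations.

Let us check that $\wh F_Y$ is a homeomorphism. The component $\wh U$ of $\wh N_Y$
containing $\wh z$ is simply connected, so $F\circ\pi_Y$ has a continuous lift
$\Phi:\wh U\to\wh N_Y$ with $\Phi(\wh z)=\wh F_Y(\wh z)$. Let $\wh\beta$ be a path from
a point $\wh w\in\wh U$ to $\wh z$. The path $\wh\beta.\wh\alpha.\Phi(\wh\beta)^-$ goes
from $\wh w$ to $\Phi(\wh w)$, and its projection is admissible by
Lemma~\ref{Le:basic}. Hence $\wh F_Y=\Phi$ on $\wh U$, and $\wh F_Y$ is continuous. It
maps $\wh U$ into itself, so $F$, which permutes the components of $N_Y$, preserves
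$U=\pi_Y(\wh U)$. Being a lift of the homeomorphism $F|_U$ to the universal covering,
$\wh F_Y|_{\wh U}$ is a homeomorphism.

We set $\wh F=\wh F_X$.

\paragraph{Assertion 1.}
Suppose that $\wh F$ fixes a lift of a point $y\in N_X$. An admissible path in $N_X$
starting at $y$ is then a loop contractible in $N_X$. So $F(y)=y$, and $I_n(y)$ is
contractible in $N_{X_n}$ for every $n$. Choose $n\geq1$ with $y\in B_n\subset N_X$. At
step $n$ of the construction the first case occurred, and a point of $B_n$ was put into
$X$. This is a contradiction.

\paragraph{Assertions 2 and 3(b).}
The components of $\wh N_X$ are simply connected. So the projection of a path from
$\wh x$ to $\wh F(\wh x)$ is homotopic in $N_X$ to an admissible path $\alpha\subset N_X$
starting at $x=\pi_X(\wh x)$. Admissibility, with $Z=\emptyset$ and $n=0$, says that
$\alpha$ is homotopic to $I(x)$ in $M$. This is assertion 2. Since $N_X\subset N_Y$, the
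path $\alpha$ can also be used to define $\wh F_Y$ above $x$, which gives
assertion 3(b).

\paragraph{Assertion 3(a).}
Constant paths at points of $P$ are admissible, so $\wh F_Y$ fixes
$\pi_Y^{-1}(P\setminus Y)$ pointwise. This set is dense in $\pi_Y^{-1}(X\setminus Y)$,
and $\wh F_Y$ is continuous.\qed

\section{Uniqueness and existence of admissible paths}\label{sec:adm}

\subsection{Homotopies avoiding a closed set}

The following lemma says that, for paths in a given compact set, finitely many points of
$P$ are enough to keep homotopies away from $Y$.

\begin{Lemma}\label{Le:fill}
Let $Y\subset X$ be closed and let $K\subset N_Y$ be compact. There exist a compact set
$L\subset N_Y$ and a finite set $Z_0\subset P\setminus K$ with the following property.
For every finite set $Z\supset Z_0$, a loop in $K\setminus Z$ that is contractible in
$N_Z$ is contractible in $L\setminus Z$.
\end{Lemma}

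\begin{proof}
By (T1), the set $K$ has a compact neighbourhood $S\subset N_Y$ such that $M\setminus S$
has finitely many components. Let $W_1,\dots,W_r$ be those that meet $Y$ or are not
relatively compact. Let $W$ be their union and $L=M\setminus W$. The set $L$ is compact
and disjoint from $Y$. Each $W_i$ that meets $Y$ also meets $P$. We choose one point of
$P$ in each of these, and let $Z_0$ be the set of chosen points. If $r=0$, then $L=M$
and there is nothing to prove. Assume $r\geq1$.

Let $Z\supset Z_0$ be finite. Each set $W_i\setminus Z$ is connected and is not
relatively compact in $N_Z$. In particular $N_Z$ is not compact, so $\wh N_Z$ is a plane
by (T2). Each component of $\pi_Z^{-1}(W_i\setminus Z)$ projects onto $W_i\setminus Z$,
and is therefore unbounded. Hence the closure $E$ of $\pi_Z^{-1}(W\setminus Z)$ in the
sphere $\wh N_Z\cup\{\infty\}$ is connected and contains $\infty$.

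A loop in $K\setminus Z$ that is contractible in $N_Z$ lifts to a loop in $\wh N_Z$.
This lift avoids $E$, because $K$ is disjoint from $\ol W$. By (T3) it is contractible
in $\wh N_Z\setminus E$, and this set projects into $L\setminus Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:unique}]
Let $\alpha$ and $\beta$ be the two paths and $z$ their origin. Apply
Lemma~\ref{Le:fill} with $K=\alpha\cup\beta$. The set $Z_0\subset P$ is disjoint from
both paths, so $\alpha\sim_{Z_0}I_n(z)\sim_{Z_0}\beta$ for large $n$. Hence
$\alpha.\beta^-$ is contractible in $L\subset N_Y$.
\end{proof}

\subsection{A path representing all the trajectories}

\begin{Lemma}\label{Le:local}
Let $V\subset M$ be a connected open set that meets $X_n$, and let
$z\in V\setminus X_n$. There is a path $\alpha\subset V\cup F(V)$ such that
$\alpha\sim_{X_n}I_n(z)$.
\end{Lemma}

\begin{proof}
The isotopy $I_n$ fixes a point of $V$. If $w\in V\setminus X_n$ is close enough to that
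point, then $I_n(w)\subset V$. Take a path $\beta$ from $z$ to $w$ in $V\setminus X_n$.
By \eqref{eq:transport}, the path $\alpha=\beta.I_n(w).F(\beta)^-$ is suitable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:exist}]
Let $z\in N_X$. If $X$ is finite, then $X=X_n$ for some $n$, and $I_n(z)$ is suitable.
So we may assume that $X$ has at least two points.

\medskip\noindent\textbf{Two representatives of $I_n(z)$.}
Follow a path from $z$ to $X$ until it first meets $X$. This gives a path $\beta$ with
$\beta\cap X=\{x\}$ for some point $x$. Let $\beta'$ be a path in $M\setminus\{x\}$ from
$z$ to another point of $X$. Since $\beta\cap\beta'\cap X=\emptyset$, these paths have
connected, relatively compact open neighbourhoods $V$ and $V'$ with
$\ol V\cap\ol{V'}\cap X=\emptyset$. Consider the compact sets
\[
C=\ol V\cup F(\ol V)\qquad\text{and}\qquad C'=\ol{V'}\cup F(\ol{V'}).
\]
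As $F$ is a bijection fixing $X$ pointwise, we have $C\cap X=\ol V\cap X$ and
$C'\cap X=\ol{V'}\cap X$. Thus $C\cap C'\cap X=\emptyset$.

The open sets $V$ and $V'$ meet $X$, so they meet $X_n$ for all large $n$. For these
$n$, Lemma~\ref{Le:local} gives paths $\alpha_n\subset C$ and $\alpha'_n\subset C'$ with
\[
\alpha_n\sim_{X_n}I_n(z)\sim_{X_n}\alpha'_n.
\]

\medskip\noindent\textbf{A representative in a fixed compact subset of $N_X$.}
Since $C\cap C'\cap X=\emptyset$, we can choose an open set $O\supset C\cap X$ with
$\ol O\cap C'=\emptyset$, and then an open set $O'\supset C'\cap X$ with
$\ol{O'}\cap(C\cup\ol O)=\emptyset$. The closed set $Y=X\setminus(O\cup O')$ is disjoint
from $K=C\cup C'$. Let $L$ and $Z_0$ be given by Lemma~\ref{Le:fill} for $Y$ and $K$.
Then $L\cap X\subset O\cup O'$, so
\[
K_1=L\setminus(O\cup O')
\]
is a compact subset of $N_X$. It does not depend on $n$.

For large $n$ we have $Z_0\subset X_n$, so the loop $\alpha_n.(\alpha'_n)^-$ is
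contractible in $L\setminus X_n$. Hence there is a continuous map
$h:\D\to L\setminus X_n$ whose restrictions to the upper and lower half-circles,
oriented from $-1$ to $1$, are $\alpha_n$ and $\alpha'_n$. The closed sets
$A=h^{-1}(\ol O)$ and $A'=h^{-1}(\ol{O'})$ are disjoint. The upper half-circle avoids
$A'$, and the lower one avoids $A$. By Lemma~\ref{Le:Jan}, some path from $-1$ to $1$ in
$\D$ avoids $A\cup A'$. It is homotopic in $\D$ to the upper half-circle, so its image
$\gamma_n$ under $h$ satisfies
\begin{equation}\label{eq:gamma}
\gamma_n\subset K_1\qquad\text{and}\qquad\gamma_n\sim_{X_n}I_n(z).
\end{equation}

\medskip\noindent\textbf{Stabilisation.}
Apply Lemma~\ref{Le:fill} again, now to the closed set $X$ and the compact set $K_1$. If
$m$ is large enough, every loop in $K_1$ that is contractible in $N_{X_m}$ is
contractible in $N_X$. Fix such an $m$, large enough also for \eqref{eq:gamma} to hold
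for all $n\geq m$. For these $n$, the relations \eqref{eq:coherent} and \eqref{eq:gamma}
give
\[
\gamma_m\sim_{X_m}I_m(z)\sim_{X_m}I_n(z)\sim_{X_m}\gamma_n .
\]
Therefore $\gamma_m\sim_X\gamma_n$, and so $\gamma_m\sim_{X_n}I_n(z)$ for all $n\geq m$.
By Lemma~\ref{Le:basic}, the path $\gamma_m$ is admissible.
\end{proof}

\section{Contractible loops}\label{sec:loops}

It remains to prove Proposition~\ref{Prop:add}, which we do by the classical fibration
argument. We use two facts. The homeomorphisms of a surface form a topological group for
the compact-open topology \cite{A}. A fibre bundle has the homotopy lifting property for
all CW pairs \cite[Proposition 4.48]{H}.

\begin{proof}[Proof of Proposition~\ref{Prop:add}]
We show that the evaluation map $e:G_Z\to N_Z$, $e(g)=g(y)$, is a fibre bundle. Given
$p\in N_Z$, identify a neighbourhood of $p$ in $N_Z$ with $\R^2$, with $p$ as origin.
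For $q$ in the open unit disc $\Delta$, set
\[
\phi_q(u)=u+\max(1-|u|,0)\,q .
\]
This map is the sum of the identity and a contraction, so it is a homeomorphism of
$\R^2$. It is the identity outside $\Delta$, and thus extends to an element of $G_Z$. It
depends continuously on $q$, and $\phi_q(p)=q$.

It follows that the orbits of $G_Z$ in $N_Z$ are open. As $N_Z$ is connected, there is
$g_0\in G_Z$ with $g_0(y)=p$. The map $(q,g)\mapsto\phi_q\circ g_0\circ g$ is then a
homeomorphism from $\Delta\times G_{Z\cup\{y\}}$ onto $e^{-1}(\Delta)$, with inverse
$g\mapsto\bigl(g(y),\,g_0^{-1}\circ\phi_{g(y)}^{-1}\circ g\bigr)$. This is a local
trivialisation of $e$.

By assumption, the loop $e\circ J=J(y)$ is homotopic in $N_Z$ to the constant loop at
$y$. Lift this homotopy to a homotopy of $J$ in $G_Z$ with fixed endpoints. It ends at a
path contained in $e^{-1}(y)=G_{Z\cup\{y\}}$.
\end{proof}

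\begin{thebibliography}{BCL}

\bibitem[A]{A} R. Arens, Topologies for homeomorphism groups,
\emph{Amer. J. Math.} 68 (1946), 593--610.

\bibitem[AS]{AS} L. V. Ahlfors and L. Sario, \emph{Riemann Surfaces},
Princeton University Press, 1960.

\bibitem[BCL]{BCL} F. Béguin, S. Crovisier and F. Le Roux, Fixed point sets of isotopies
on surfaces, \emph{J. Eur. Math. Soc.} 22 (2020), 1971--2046; arXiv:1610.00686.

\bibitem[BK]{BK} M. Brown and J. M. Kister, Invariance of complementary domains of a
fixed point set, \emph{Proc. Amer. Math. Soc.} 91 (1984), 503--504.

\bibitem[E]{E} D. B. A. Epstein, Curves on 2-manifolds and isotopies,
\emph{Acta Math.} 115 (1966), 83--107.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[J]{J} O. Jaulent, Existence d'un feuilletage positivement transverse à un
homéomorphisme de surface, \emph{Ann. Inst. Fourier} 64 (2014), 1441--1476.
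Statement numbers refer to arXiv:1206.0213.

\bibitem[LC]{LC} P. Le Calvez, Une version feuilletée équivariante du théorème de
translation de Brouwer, \emph{Publ. Math. Inst. Hautes Études Sci.} 102 (2005), 1--98.

\bibitem[LCT]{LCT} P. Le Calvez and F. A. Tal, Forcing theory for transverse
trajectories of surface homeomorphisms, \emph{Invent. Math.} 212 (2018), 619--729.

\bibitem[N]{N} M. H. A. Newman, \emph{Elements of the Topology of Plane Sets of Points},
2nd ed., Cambridge University Press, 1951.

\end{thebibliography}

\end{document}
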